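\documentclass[10pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[margin=0.8in]{geometry}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\Rbb}{\mathbb{R}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\Eb}{\mathbb{E}}
\newcommand{\Vol}{\mathrm{Vol}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\avg}{\operatorname{avg}}
\newcommand{\Chat}{\widehat{C}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\bfA}{\mathbf{A}}
\newcommand{\bfE}{\mathbf{E}}
\newcommand{\bfH}{\mathbf{H}}
\newcommand{\bfI}{\mathbf{I}}
\newcommand{\bfM}{\mathbf{M}}
\newcommand{\bfO}{\mathbf{O}}
\newcommand{\bfP}{\mathbf{P}}
\newcommand{\bfQ}{\mathbf{Q}}
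\newcommand{\bfT}{\mathbf{T}}
\newcommand{\bfS}{\mathbf{\Sigma}}

\begin{document}

\title{Conformal regression with near-minimal volume for arbitrary distributions, in polynomial time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct a conformal prediction set for multivariate regression whose volume is close to that of the best ellipsoid around the best linear predictor, for every joint distribution of inputs and outputs. With $k$ inputs and $\ell$ outputs, the procedure runs in time $\ell^{O(1+k/\ell)}$ at any fixed accuracy, which is polynomial when $k=O(\ell)$. Nothing is assumed on the law of the inputs or on the regression coefficients, and the guarantee extends to heteroscedastic and multimodal competitors. The score is a robust Mahalanobis score for products of the residual with monomials of the input. We also show that the large number of outputs is what makes the problem tractable: under the learning with errors assumption, no comparable result holds when $\ell\leq\exp((\log k)^c)$, $c<1$.
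\end{abstract}

\section{Introduction}

A prediction is of limited use without a region that is likely to contain the true value. Conformal inference descends from the tolerance limits of Wilks \cite{wilks} and was developed by Vovk and his coauthors \cite{vovk}. It turns any predictor and any score into such a region, with a coverage guarantee that only requires exchangeable data. The whole space has the same guarantee, so methods have to be compared by the size of their regions. This size depends on the score, and exchangeability says nothing about it.

Let $X\in\Rbb^k$ be an input, $Y\in\Rbb^\ell$ an output, $\widehat f$ a fixed predictor (possibly zero) and $R=Y-\widehat f(X)$ the residual. The usual score $\|R\|$ yields balls, and Mahalanobis scores yield ellipsoids \cite{messoudi}. Henderson, Mazoyer and Gamboa \cite{hmg} bring the input into the Mahalanobis score. Their conformal conditional linear expectation (CCLE) produces explicit ellipsoids, centered at a linear prediction of $R$ from $X$. For unimodal elliptical laws, they prove that their adjusted ellipsoid is asymptotically no larger than the ball. They also exhibit a non-elliptical law for which the ball wins, and they name multimodal and non-elliptical data as the limit of the method.

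The sets of \cite{hmg} belong to the following family. Write $\widetilde x=(1\ x^\top)^\top$. A \emph{tube} is a map
\begin{equation}\label{eq:tube}
x\mapsto E(x)=\{y\in\Rbb^\ell:(y-\bfA\widetilde x)^\top\bfS^{-1}(y-\bfA\widetilde x)\leq\rho(x)\},
\end{equation}
where $\bfA$ is any $\ell\times(k+1)$ matrix, $\bfS$ is positive definite and $\rho$ is any measurable real function. Its \emph{width} is the smallest semi-axis of the ellipsoid of shape $\bfS$ and volume $\Eb[\Vol(E(X))]$. For constant $\rho$, this is the smallest semi-axis of $E(x)$.

Can one compute, for an arbitrary law of $(X,R)$, a valid prediction set that is about as small as the best tube? The obstacle is computational. To find the best tube one must decide which part of the data to leave out. This is linear regression with adversarial outliers, with no hypothesis on the points that are kept. Our main result is that the problem becomes tractable when the outputs are about as numerous as the inputs.

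\begin{theorem}\label{thm:intro}
Let $0<\varepsilon<\alpha<1$, $\eta\in(0,1)$ and $q\geq1$. There is a constant $\kappa=O((q/\varepsilon\eta)^7)$ with the following property. Let $k\geq0$, $\ell\geq\kappa$ and $0<r_-\leq r_+$, and set
\[
\beta=r_+/r_-,\qquad n=\big\lceil\ell^{\kappa(1+k/\ell)}\big\rceil .
\]
A randomized procedure builds sets $\Chat(x)\subset\Rbb^\ell$ from the pairs $(X_i,R_i)_{i\leq2n}$, and tests whether $y\in\Chat(x)$, in $(n\log(e\beta))^{O(1)}$ operations. It has the following guarantees.
\begin{itemize}
\item If $(X_i,R_i)_{i\leq2n+1}$ are exchangeable, then $\Pb(R_{2n+1}\in\Chat(X_{2n+1}))\geq1-\alpha$.
\item Assume that the pairs are iid copies of $(X,R)$, whose law is arbitrary. Let $C^*$ be any union of $q$ tubes, each of width at least $r_-$, such that
\begin{equation}\label{eq:competitor}
\Pb\big(R\in C^*(X),\ \|R\|\leq r_+\big)\geq1-\alpha+\varepsilon .
\end{equation}
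Then, with probability at least $1-(q+1)e^{-\ell}$,
\begin{equation}\label{eq:main}
\sup_{x\in\Rbb^k}\Vol(\Chat(x))\leq(e\beta)^{\eta\ell}\;\Eb[\Vol(C^*(X))].
\end{equation}
\end{itemize}
\end{theorem}

The numbers $r_-$ and $r_+$ are a resolution and a range for the residual. In terms of the effective radius $\Vol^{1/\ell}$, the ball of radius $r_+$ is trivially within a factor $\beta$ of $C^*$. The theorem replaces $\beta$ with $(e\beta)^\eta$, where $\eta$ is as small as we wish and the exponent $\kappa$ does not depend on $\beta$. When $k=O(\ell)$, any factor larger than $1$ is thus reached in polynomial time for bounded $\beta$, and in quasi-polynomial time for $\beta$ polynomial in $\ell$. The input may be discrete, degenerate or heavy-tailed, and $\bfA$ is unrestricted. The exponent $\kappa$ is large, so this is a result on what is feasible and not a practical algorithm.

Let us compare this with earlier volume guarantees. Level sets of a conditional density estimate are asymptotically optimal under smoothness assumptions \cite{leiw}. For a scalar output, the distribution-free method of \cite{gao1} is optimal given an accurate estimate of the conditional distribution function. Empirical volume minimization \cite{scott,lebars,braun} applies to rich families, but it leads to non-convex problems. The closest polynomial-time results are those of Gao, Shan, Srinivas and Vijayaraghavan, which concern data \emph{without inputs}. They compete with the best ball up to a volume factor $\exp(\ell^{1/2+o(1)})$ \cite{gao2}. They also compete with the best ellipsoid of condition number $\beta$ up to a factor $O(\beta)^{O(\eta\ell)}$, while the miscoverage grows from $\alpha$ to $O(\alpha/\eta)$ \cite{gao3}. These results do not cover regression. Applied to $R$ they ignore the input, and applied to $(X,R)$ they bound a joint volume, which does not control the volume of the sections. On the side of robust regression, efficient algorithms assume hypercontractive \cite{bakshi} or anti-concentrated \cite{kkk,ry} inputs. To our knowledge, Theorem \ref{thm:intro} is the first polynomial-time volume guarantee against linear predictors that holds for every joint law.

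Several of our tools are borrowed. Tensor powers were used in \cite{bcpv} to tolerate more outliers in subspace recovery, for smoothed data, and the benefit of many outputs sharing the same errors is familiar from the decoding of interleaved codes \cite{cs}. Polynomial Mahalanobis scores were conformalized in \cite{tebjou}. We normalize the inputs by the Forster decomposition of \cite{forster,dkt,dtk}, and our scatter matrix is a regularized M-estimator \cite{maronna,ollila}. What removes all assumptions on the data is the combination of these tools with Macaulay's bound on the growth of Hilbert functions \cite{macaulay}.

Section \ref{sec:bg} recalls split conformal inference. Section \ref{sec:score} builds the score and states its main property, Theorem \ref{thm:domination}, from which Theorem \ref{thm:intro} follows. Section \ref{sec:comp} compares the method with CCLE and studies the role of the ratio $k/\ell$. The technical lemmas and the proofs are in Appendices \ref{app:lemmas} and \ref{app:proofs}.

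\section{Background on split conformal inference}\label{sec:bg}

A score $S:\Rbb^k\times\Rbb^\ell\to\Rbb$ is built from the training pairs $(X_i,R_i)_{i\leq n}$ and evaluated on the calibration pairs $(X_i,R_i)_{n<i\leq2n}$. Let $S_{(n_\alpha)}$ be the calibration score of rank $n_\alpha=\lceil(1-\alpha)(n+1)\rceil$ in increasing order, or $+\infty$ if $n_\alpha>n$. The prediction set for the residual is
\begin{equation}\label{eq:set}
\Chat(x)=\{y\in\Rbb^\ell:S(x,y)\leq S_{(n_\alpha)}\},
\end{equation}
and the set for the output is $\widehat f(x)+\Chat(x)$. For exchangeable data, its coverage is at least $1-\alpha$ whatever the score \cite{vovk,lei}.

We call $S$ \emph{normalized} if $\int e^{-S(x,y)/2}\,dy\leq1$ for all $x$. Markov's inequality then gives
\begin{equation}\label{eq:markov}
\Vol(\Chat(x))\leq\exp\big(S_{(n_\alpha)}/2\big)\qquad\text{for all }x.
\end{equation}
The basic examples are the Gaussian scores
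\[
S_{\bfA,\bfS}(x,y)=(y-\bfA\widetilde x)^\top\bfS^{-1}(y-\bfA\widetilde x)+\log\det(2\pi\bfS).
\]
Least squares finds the Gaussian score with the smallest \emph{mean}, and this is essentially the choice made by CCLE. But the volume depends on a \emph{quantile} of the score. We therefore look for one normalized score that is not much larger than any given Gaussian score at \emph{most points}.

\section{The lifted Mahalanobis score and main results}\label{sec:score}

\subsection{Notations}
Matrices are in bold, $\calM_{b,K}$ is the set of $b\times K$ matrices, $\preccurlyeq$ is the semidefinite order and $\otimes$ is the Kronecker product. We set $t_+=\max(t,0)$ and $L=\log(e\beta)$. The letter $C$ denotes universal constants. The volume $v_\ell$ of the unit ball satisfies, by Stirling's formula,
\begin{equation}\label{eq:stirling}
(2\pi e/\ell)^{\ell/2}/(2\sqrt\ell)\leq v_\ell\leq(2\pi e/\ell)^{\ell/2}\qquad(\ell\geq2).
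\end{equation}
For $z\in\Rbb^K$, the vector $\psi_a(z)\in\Rbb^N$ lists the $N=\binom{K+a-1}{a}$ monomials of degree $a$ in $z$. Costs are expected numbers of operations on real numbers. Square roots, logarithms, Gaussian draws and symmetric eigendecompositions are allowed, and we do not study rounding errors. Throughout, $\gamma$ is an accuracy parameter such that $1/\gamma$ is an integer, at least $4$.

\subsection{The score for one block}\label{ssec:block}
We first compete with spherical noise of a given variance $\lambda$. The data are pairs $(z_i,w_i)_{i\leq n}$, with $z_i\in\Rbb^K\setminus\{0\}$, $w_i\in\Rbb^b$ and $\|w_i\|^2\leq b\lambda_+$, where $\lambda_+\geq\lambda$.

\paragraph*{Intuition} Suppose that $w_i=\bfA z_i$ for some of the indices. These pairs span up to $K$ of the $K+b$ dimensions, and finding such a subspace among outliers is hard in general \cite{hm}. Consider instead the vectors $\psi_a(z_i)\otimes w_i$. If the $\psi_a(z_i)$ span $h$ dimensions, these vectors live in dimension $hb$. When $w_i=\bfA z_i$ they are linear functions of $\psi_{a+1}(z_i)$, so by Macaulay's bound they span at most $h(K+a)/(a+1)$ dimensions. For $a\gg K/b$ and large $b$, this is a small fraction of $hb$, \emph{whatever the inputs}. A robust scatter matrix can afford to be large in these few directions while staying close to $\lambda\bfI$ in most others. The matrix $\bfA$ is never estimated: $\bfA z$ shows up as a direction of large conditional variance.

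\paragraph*{Computation of the score} Fix a degree $a\geq1$ and let $J=\lceil N\log(1/\gamma)\rceil$.

First, we normalize the inputs. Lemma \ref{lem:forster}, applied to the $\psi_a(z_i)$, gives a subspace $V_1$ and an isomorphism $\bfT_1:V_1\to\Rbb^{h_1}$. We remove the points with $\psi_a(z_i)\in V_1$ and repeat, for $J$ rounds or until no point is left. A vector $z\neq0$ \emph{belongs to piece $p$} if $p$ is the first index with $\psi_a(z)\in V_p$. We then set $u(z)=\bfT_p\psi_a(z)/\|\bfT_p\psi_a(z)\|$. At most $(1-1/N)^Jn\leq\gamma n$ sample points belong to no piece. Writing $\avg_p$ for the average over the sample points of piece $p$, we have
\begin{equation}\label{eq:iso}
\avg_p\,u(z_i)u(z_i)^\top\preccurlyeq(2/h_p)\,\bfI .
\end{equation}

Next, on piece $p$, we set $\varphi_i=u(z_i)\otimes w_i\in\Rbb^{h_pb}$ and
\begin{equation}\label{eq:Phi}
\Phi(\bfM)=\lambda\bfI+\gamma h_p\,\avg_p\frac{\varphi_i\varphi_i^\top}{1+\varphi_i^\top\bfM^{-1}\varphi_i/b}.
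\end{equation}
We iterate $\Phi$ from $\lambda\bfI$, and we call $\bfM_p$ the first iterate such that $\det\Phi(\bfM_p)\leq2\det\bfM_p$.

Finally, for $z$ in piece $p$, we define the $b\times b$ precision matrix
\[
\bfQ_\lambda(z)=(u(z)\otimes\bfI_b)^\top\bfM_p^{-1}(u(z)\otimes\bfI_b).
\]
If $z$ is in no piece, we set $\bfQ_\lambda(z)=\bfI_b/\lambda$. The block score and a fallback score are
\[
s_\lambda(z,w)=w^\top\bfQ_\lambda(z)w-\log\det\bfQ_\lambda(z),\qquad s_+(w)=\|w\|^2/\lambda_++b\log\lambda_+ .
\]
For every $z$, both $e^{-s_\lambda/2}$ and $e^{-s_+/2}$ have integral $(2\pi)^{b/2}$ in $w$.

\begin{proposition}\label{prop:block}
Set $B=b(1+\log(\lambda_+/\lambda))$. The construction takes $(nNKaB\log(1/\gamma))^{O(1)}$ operations. Assume that the pairs are iid copies of $(Z,W)$. Fix $\bfA\in\calM_{b,K}$ and a subspace $F\subset\Rbb^b$ such that
\begin{equation}\label{eq:dimcond}
\frac{K+a}{a+1}+\dim F\leq6\gamma^2b .
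\end{equation}
If $\omega\geq1$ and $n\geq C\gamma^{-2}(JN^2b^2\log(2bJ)+\omega)$, then with probability at least $1-e^{-\omega}$,
\[
\Eb\Big[\Big(\min\{s_\lambda(Z,W),s_+(W)\}-\frac{\dist(W-\bfA Z,F)^2}{\lambda}-b\log\lambda\Big)_+\Big]\leq33\gamma B .
\]
The expectation is over an independent pair $(Z,W)$.
\end{proposition}

\subsection{The full score: main theorem}\label{ssec:full}
An unknown matrix $\bfS$ is handled by regression as well. We rotate the residual at random, cut it into blocks, and predict each block from the input and the previous blocks. The relevant covariance of a block is then a Schur complement. Lemma \ref{lem:rotation} shows that a multiple of the identity can replace it at a small cost, outside of a small subspace $F$.

Assume that $\ell\geq\gamma^{-6}$, and set
\[
m=\gamma^{-4},\qquad a=\lceil\gamma^{-6}(1+k/\ell)\rceil,\qquad\lambda_-=\frac{r_-^2}{2\ell},\qquad\lambda_+=\frac{2mr_+^2}{\ell}.
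\]
Let $\calG$ be the set of numbers $\lambda_-(1+\gamma)^i$, $i\geq0$, that do not exceed $\lambda_+$. Cut $\{1,\dots,\ell\}$ into $m$ consecutive blocks of sizes $b_j\in\{\lfloor\ell/m\rfloor,\lceil\ell/m\rceil\}$, so that
\begin{equation}\label{eq:sizes}
b_j\geq\gamma^{-2}\qquad\text{and}\qquad\ell/(2m)\leq b_j\leq2\ell/m .
\end{equation}
Given an orthogonal matrix $\bfO$ and a pair $(x,y)$, let $w^1,\dots,w^m$ be the blocks of $\bfO y$, and let $z^j=(1,x,w^1,\dots,w^{j-1})$. In the training sample, replace by $0$ every residual of norm larger than $r_+$. Then $\|w^j\|^2\leq r_+^2\leq b_j\lambda_+$. For each $j$ and each $\lambda\in\calG$, let $s^j_\lambda$ and $s^j_+$ be the scores of Section \ref{ssec:block}, built from the training values of $(z^j,w^j)$. Define
\[
S^{\bfO}(x,y)=\sum_{j=1}^m\min\Big\{s_+^j(w^j),\ \min_{\lambda\in\calG}s^j_\lambda(z^j,w^j)\Big\}+\ell\log(2\pi)+2m\log(|\calG|+1).
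\]
With $\bfO_1,\dots,\bfO_{2\ell}$ independent and Haar distributed, the \emph{lifted Mahalanobis score} is
\begin{equation}\label{eq:score}
S(x,y)=\min_{i\leq2\ell}S^{\bfO_i}(x,y)+2\log(2\ell).
\end{equation}

\begin{theorem}\label{thm:domination}
Let $\ell\geq\gamma^{-6}$ and $n\geq\ell^{Ca}$. The score $S$ is normalized, and it is built and evaluated in $(nL)^{O(1)}$ operations. Assume that the training pairs are iid copies of $(X,R)$, whose law is arbitrary. Then for every $\bfA\in\calM_{\ell,k+1}$ and every $\bfS\succcurlyeq(r_-^2/\ell)\bfI$, with probability at least $1-e^{-\ell}$,
\begin{equation}\label{eq:domination}
\Eb\Big[\big(S(X,R)-S_{\bfA,\bfS}(X,R)\big)_+\mathbf 1_{\{\|R\|\leq r_+\}}\Big]\leq228\,\gamma\log(1/\gamma)\,\ell L .
\end{equation}
The expectation is over an independent pair $(X,R)$.
\end{theorem}

The positive part is the point of \eqref{eq:domination}: losses on the points that $(\bfA,\bfS)$ fits well cannot be offset by gains on the others. The bound thus remains informative for a model that fits only a small share of the data, and it applies to several models at once. Theorem \ref{thm:intro} is obtained by using $S$ in \eqref{eq:set}.

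\begin{remark}[The competitors]
Since $\rho$ is arbitrary and may be negative, unions of tubes include heteroscedastic sets, mixtures of $q$ regressions, and regressions that switch according to any function of $x$. If $(X,R)$ is elliptical with a continuous, strictly decreasing generator, the superlevel sets of the conditional density are tubes. They have the least mean volume for their coverage among all measurable prediction sets. Cauchy laws are an example.
\end{remark}

\begin{remark}[Choice of $r_-$ and $r_+$]
One may try $P$ pairs $(r_-,r_+)$, for instance all dyadic pairs in a wide range, and use the minimum of the $P$ scores plus $2\log P$. This score is normalized. The bound \eqref{eq:main} then holds for each pair, with an extra factor $P$.
\end{remark}

\section{Comparisons and the role of the dimensions}\label{sec:comp}

\subsection{Comparison with CCLE and the norm residual score}
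A small group of atypical points is enough to make both CCLE and the ball lose almost the trivial factor.

\begin{proposition}\label{prop:example}
Let $k=\ell$ and $0<\sigma<\alpha$. Let $X$ be uniform on the sphere of radius $\sqrt\ell$, $U$ be uniform on the ball of radius $\sqrt\ell$, and $\xi=\pm1$ with $\Pb(\xi=-1)=\alpha/2$, all independent. Set $R=\xi X+\sigma U$, and let $E(x)$ be the ball of center $x$ and radius $\sigma\sqrt\ell$. The two limit ellipsoids of \cite{hmg} (without ridge) and the limit ball of the score $\|R\|$ have volume at least $(\alpha/\sigma-1)^\ell\,\Vol(E)$. For suitable parameters, the sets of Theorem \ref{thm:intro} have volume at most $(2e/\sigma)^{\eta\ell}\,\Vol(E)$ with probability at least $1-2e^{-\ell}$.
\end{proposition}

\subsection{Many inputs}
The restriction on $k$ disappears if the regression matrix is bounded in operator norm. We write $\bfA_1$ for $\bfA$ without its first column.

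\begin{proposition}\label{prop:pca}
Fix $H\geq1$ and $q=1$. In Theorem \ref{thm:intro}, consider only laws with $\|X\|\leq1$ a.s., and tubes with $\rho=1$ and $\|\bfS^{-1/2}\bfA_1\|_{\mathrm{op}}\leq H$. Then, for every $k$, both guarantees can be obtained from $\ell^{\kappa'}$ pairs in $(k\ell^{\kappa'}L)^{O(1)}$ operations, the second one with probability at least $1-3e^{-\ell}$. Here $\ell\geq\kappa'$, and $\kappa'$ only depends on $\varepsilon$, $\eta$ and $H$.
\end{proposition}

\subsection{Few outputs}
Without such a bound, many outputs are necessary. We rely on the subexponential hardness of learning with errors (LWE), in the following form, which is derived from the standard one in \cite[Assumption 2.4 and Lemma 2.5]{dkmr}.

\medskip\noindent\textbf{Assumption (LWE).} Let $\xi$ be uniform on $[0,1)^d$, let the secret $s$ be uniform on $\{\pm1\}^d$, and let $e$ be a centered Gaussian with standard deviation $O(1/d)$. For every $\theta<1$, no algorithm running in time $2^{O(d^\theta)}$ distinguishes, with advantage $2^{-O(d^\theta)}$, samples $(\xi,\langle s,\xi\rangle+e\bmod1)$ sharing the same secret from samples whose last coordinate is uniform and independent of $\xi$.

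\begin{proposition}\label{prop:hard}
Assume (LWE). Fix $c\in(0,1)$, $\alpha\leq1/4$ and $\beta>5$. Let $\ell\leq\exp((\log k)^c)$, $r_+=\sqrt\ell$ and $r_-=r_+/\beta$. No procedure that builds $\Chat$ and tests membership in time polynomial in $k$ has both of the following properties for all large $k$.
\begin{itemize}
\item Its coverage is at least $1-\alpha$ for all iid data.
\item Whenever a tube $E$ of balls of radius $r_-$ satisfies \eqref{eq:competitor} with $\varepsilon=\alpha/2$, the mean of $\Vol(\Chat(X))$ over $X$ is at most $(\beta/5)^\ell\,\Vol(E)$ with probability at least $0.9$.
\end{itemize}
\end{proposition}

With few outputs, the trivial factor $\beta$ on the effective radius is thus optimal up to a constant. The reduction approximates a periodic function by a polynomial on its typical range, in the spirit of the hardness proofs for halfspaces in \cite{daniely,dkmr}.

\section{Conclusion}
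For every joint law, a conformal set with nearly the volume of the best tube can be computed in polynomial time, as soon as the number of outputs is proportional to the number of inputs. This comes with limitations. The coverage is marginal, not conditional. The sets are not ellipsoids, which is expected: even without inputs, an algorithm that returns an ellipsoid loses a fixed power of the condition number, under the small set expansion conjecture \cite{gao3}. We have not tried to optimize $\kappa$, and we report no numerical experiment. Finally, the range $\ell=k^c$, $0<c<1$, remains open. There our procedure runs in subexponential time, and Proposition \ref{prop:hard} does not apply.

\appendix
\section{Technical lemmas}\label{app:lemmas}

The first lemma rests on \cite[Theorem 1.5]{dtk}; see Section 1.4.1 of that paper for the real number model. Given $n$ nonzero vectors $\psi_i\in\Rbb^N$, a randomized algorithm uses $(nN)^{O(1)}$ operations and returns, with high probability, one of two objects. The first is an invertible $\bfT$ such that the unit vectors $\bfT\psi_i/\|\bfT\psi_i\|$ have a second moment matrix with spectrum in $[1/(2N),3/(2N)]$. The second is a proper subspace $V$ that contains more than $n\dim(V)/N$ of the vectors.

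\begin{lemma}[Forster decomposition, \cite{dkt,dtk}]\label{lem:forster}
Given $n$ nonzero vectors $\psi_i\in\Rbb^N$, one can compute in $(nN)^{O(1)}$ operations a subspace $V$ of dimension $h\geq1$ containing at least $n/N$ of them, and an isomorphism $\bfT:V\to\Rbb^h$, such that the unit vectors $\bfT\psi_i/\|\bfT\psi_i\|$, $\psi_i\in V$, have second moment matrix $\preccurlyeq(2/h)\bfI$.
\end{lemma}

The next lemma is a weak form of Macaulay's theorem \cite{macaulay}. We include its short proof.

\begin{lemma}[Growth of Hilbert functions]\label{lem:hilbert}
Let $(z_i)$ be a finite family in $\Rbb^K$, and let $H(a)$ be the dimension of the span of the $\psi_a(z_i)$. Then $(a+1)H(a+1)\leq(K+a)H(a)$.
\end{lemma}

We use the following two classical facts for uniform convergence.

\begin{lemma}[{\cite[Theorem 2.2]{gj}, \cite[Chapters 2--4]{dl}}]\label{lem:vc}
Consider a class of sets indexed by $P$ real parameters. Assume that membership is a fixed Boolean combination of $T$ polynomial equalities or inequalities, of degree at most $d$ in the point and the parameters. Then its VC dimension is at most $2P\log_2(8edT)$. For a class of VC dimension at most $\nu$ and an iid sample of size $n$, all empirical frequencies are within $C\sqrt{(\nu+\omega)/n}$ of the probabilities, with probability at least $1-e^{-\omega}$.
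\end{lemma}

The last lemma reduces general covariances to spherical ones. Its first step is the monotonicity behind the inequalities of Han and Sz\'asz \cite{dct}.

\begin{lemma}[Schur complements after a random rotation]\label{lem:rotation}
Take the blocks of Section \ref{ssec:full} and set $f_j=\lceil\gamma^2b_j\rceil+1$. Let $\bfS$ have its spectrum in $[\mu_-,\mu_+]$, with $\mu_->0$, and let $\bfO$ be Haar distributed. Let $\bfS_j$ be the conditional covariance of block $j$ given the previous blocks, for a Gaussian vector of covariance $\bfO\bfS\bfO^\top$. Let $\theta_j$ be the $(f_j+1)$-th largest eigenvalue of $\bfS_j$. Then $\theta_j\in[\mu_-,\mu_+]$ and, with probability at least $1/2$,
\begin{equation}\label{eq:rotation}
\sum_{j=1}^mb_j\log\theta_j\leq\log\det\bfS+\gamma\ell+4\gamma\ell\log(\mu_+/\mu_-).
\end{equation}
\end{lemma}

\section{Proofs}\label{app:proofs}

\begin{proof}[Proof of Lemma \ref{lem:forster}]
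Repeated vectors can be made distinct by rescaling, which changes nothing in the statement. Run the algorithm of \cite{dtk}. Its output can be checked, so we repeat it until it succeeds. If it returns a subspace, start again inside this subspace, with the vectors it contains. The dimension decreases, and the ratio of the number of vectors to the dimension increases. After at most $N$ calls we obtain $V$ and $\bfT$, and $V$ contains at least $hn/N$ vectors.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:hilbert}]
Order the monomials of each degree lexicographically. Call a monomial \emph{free} if its vector of values on the $z_i$ is not a linear combination of those of the smaller monomials of the same degree. There are $H(a)$ free monomials of degree $a$. The order is compatible with multiplication, so a monomial that is not free remains so when multiplied by a variable. Hence, if $\mu$ is free and the $j$-th variable divides it, the quotient $\mu'$ is free, and $\deg_j\mu=\deg_j\mu'+1$. Summing over the free monomials $\mu$ of degree $a+1$ and $\mu'$ of degree $a$,
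\[
(a+1)H(a+1)=\sum_\mu\sum_{j=1}^K\deg_j\mu\leq\sum_{\mu'}\sum_{j=1}^K(\deg_j\mu'+1)=(a+K)H(a).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:rotation}]
The matrix $\bfS_j^{-1}$ is a principal submatrix of the inverse of a principal submatrix of $\bfO\bfS\bfO^\top$. Hence the spectrum of $\bfS_j$ lies in $[\mu_-,\mu_+]$. For a positive definite $\bfH\in\calM_{b,b}$ and $u$ uniform on the unit sphere, set
\[
\Delta(\bfH)=\Eb_u[\log(u^\top\bfH u)]-\frac1b\log\det\bfH .
\]
By concavity of the logarithm, $\Delta(\bfH)\geq0$.

\emph{Step 1: the $\Delta(\bfS_j)$ have a small sum.} Let $\pi_i\in[\mu_-,\mu_+]$ be the conditional variance of coordinate $i$ given the coordinates $1,\dots,i-1$, and let $d_i=\Eb[\log\pi_i]$. The variable $\pi_{i+1}$ is at most the conditional variance of coordinate $i+1$ given the coordinates $1,\dots,i-1$. The latter has the same law as $\pi_i$, since the rows of $\bfO$ are exchangeable. Thus $(d_i)$ is non-increasing.

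Let $i_j$ and $i_j'$ be the first and last indices of block $j$. Then $(\bfS_j)_{11}=\pi_{i_j}$, and $\det\bfS_j$ is the product of the $\pi_i$ over the block. The law of $\bfS_j$ is invariant under orthogonal conjugation, as is seen by rotating the rows of $\bfO$ in block $j$. Therefore
\[
\Eb[\Delta(\bfS_j)]=d_{i_j}-\frac1{b_j}\sum_{i=i_j}^{i_j'}d_i\leq d_{i_j}-d_{i_j'}.
\]
These bounds add up to at most $d_1-d_\ell\leq\log(\mu_+/\mu_-)$. By Markov's inequality, with probability at least $1/2$,
\begin{equation}\label{eq:sumDelta}
\sum_j\Delta(\bfS_j)\leq2\log(\mu_+/\mu_-).
\end{equation}

\emph{Step 2: $\Delta$ controls the large eigenvalues.} Let $b=b_j$ and $f=f_j$. By \eqref{eq:sizes}, $f+1\leq4\gamma^2b<b$. Let $\bfH$ have eigenvalues $\mu_1\geq\dots\geq\mu_b$, and let $p_i$ be the squared coordinates of $u$ in an eigenbasis. The sum $P=p_1+\dots+p_{f+1}$ has the Beta distribution with parameters $(f+1)/2$ and $(b-f-1)/2$. Hence $\Eb[1/P]=(b-2)/(f-1)\leq\gamma^{-2}$. With $\tau=\gamma^3$, define the probability vector $p_i'=(1-\tau)p_i+\tau p_i\mathbf 1_{\{i\leq f+1\}}/P$. It satisfies
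\[
\sum_ip_i'\log\frac{p_i'}{p_i}\leq\sum_i\frac{(p_i'-p_i)^2}{p_i}=\tau^2\Big(\frac1P-1\Big).
\]
By Jensen's inequality,
\[
\log\sum_ip_i\mu_i\geq\sum_ip_i'\log\mu_i-\sum_ip_i'\log\frac{p_i'}{p_i}\geq(1-\tau)\sum_ip_i\log\mu_i+\tau\log\mu_{f+1}-\frac{\tau^2}{P}.
\]
We take the expectation in $u$, using $\Eb[p_i]=1/b$, and divide by $\tau$. This gives
\[
\log\mu_{f+1}\leq\frac1b\log\det\bfH+\gamma^{-3}\Delta(\bfH)+\gamma .
\]
Apply this to $\bfS_j$, multiply by $b_j$ and sum over $j$. Since $b_j\leq2\gamma^4\ell$ and $\prod_j\det\bfS_j=\det\bfS$, equation \eqref{eq:sumDelta} implies \eqref{eq:rotation}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:block}]
Let $\Lambda=\log(\lambda_+/\lambda)$, so that $B=b(1+\Lambda)$. To a pair $(z,w)$ we attach the quantities
\[
g=w^\top\bfQ_\lambda(z)w,\qquad t=\frac{\dist(w-\bfA z,F)^2}{\lambda},\qquad D=-\log\det(\lambda\bfQ_\lambda(z)),\qquad\zeta=\frac{(g-t)_+}{b+g}\in[0,1].
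\]
In Steps 1 to 3 we work on one piece and drop the index $p$.

\emph{Step 1: the iteration.} The map $\Phi$ is increasing for $\preccurlyeq$, and $\Phi(\lambda\bfI)\succcurlyeq\lambda\bfI$. Hence every iterate $\bfM$ satisfies $\lambda\bfI\preccurlyeq\bfM\preccurlyeq\Phi(\bfM)$. It follows that
\begin{align*}
\Tr(\bfI-\lambda\bfM^{-1})&\leq\Tr\big(\bfM^{-1}(\Phi(\bfM)-\lambda\bfI)\big)=\gamma h\,\avg\frac{\varphi_i^\top\bfM^{-1}\varphi_i}{1+\varphi_i^\top\bfM^{-1}\varphi_i/b}\leq\gamma hb,\\
\Tr(\bfM-\lambda\bfI)&\leq\gamma h\,\avg\|w_i\|^2\leq\gamma hb\lambda_+ .
\end{align*}
For $x\geq1$, write $\log x=(1-1/x)\log x+(\log x)/x$. Using $\log x\leq\Lambda+xe^{-\Lambda}$ in the first term and $\log x\leq x-1$ in the second, we get $\log x\leq(1+\Lambda)(1-1/x)+(x-1)e^{-\Lambda}$. Summing over the eigenvalues of $\bfM/\lambda$,
\begin{equation}\label{eq:logdet}
\log\det(\bfM/\lambda)\leq\gamma hb(2+\Lambda)\leq2\gamma hB .
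\end{equation}
The determinant more than doubles at each step before we stop, so there are $O(NB)$ steps. With Lemma \ref{lem:forster}, this proves the bound on the cost. From now on, $\bfM$ is the final iterate. The eigenvalues of $\bfM^{-1/2}\Phi(\bfM)\bfM^{-1/2}$ are at least $1$ and their product is at most $2$, hence
\begin{equation}\label{eq:twoM}
\Phi(\bfM)\preccurlyeq2\bfM .
\end{equation}

\emph{Step 2: the determinant.} The matrix $\bfE=u(z)\otimes\bfI_b$ is an isometry and $\lambda\bfM^{-1}\preccurlyeq\bfI$, so $D\geq0$. Let $(e_r)$ be an orthonormal eigenbasis of $\bfQ_\lambda(z)=\bfE^\top\bfM^{-1}\bfE$. Jensen's inequality, for the spectral measure of $\bfM$ at the unit vector $\bfE e_r$, gives
\[
D=-\sum_r\log\big((\bfE e_r)^\top\lambda\bfM^{-1}\bfE e_r\big)\leq\sum_r(\bfE e_r)^\top\log(\bfM/\lambda)\,\bfE e_r=\Tr\big(\log(\bfM/\lambda)\,(u(z)u(z)^\top\otimes\bfI_b)\big).
\]
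Since $\log(\bfM/\lambda)\succcurlyeq0$, equations \eqref{eq:iso} and \eqref{eq:logdet} yield
\begin{equation}\label{eq:avgD}
\avg D_i\leq(2/h)\log\det(\bfM/\lambda)\leq4\gamma B .
\end{equation}

\emph{Step 3: the quadratic form.} Let $\mathcal U$ be the sum of $\Rbb^h\otimes F$ and of the span of the vectors $u(z_i)\otimes\bfA z_i$, for $z_i$ in the piece. Each of these vectors is a multiple of $(\bfT\otimes\bfA)(\psi_a(z_i)\otimes z_i)$. The coordinates of $\psi_a(z)\otimes z$ are the monomials of degree $a+1$, with repetitions. So, in the notation of Lemma \ref{lem:hilbert} for the points of the piece, this span has dimension at most $H(a+1)$. Moreover $H(a)\leq h$. By Lemma \ref{lem:hilbert} and \eqref{eq:dimcond},
\[
\dim\mathcal U\leq h\,\frac{K+a}{a+1}+h\dim F\leq6\gamma^2hb .
\]
Let $\bfP$ be the orthogonal projector onto $\bfM^{-1/2}\mathcal U$. The vector $\varphi_i=u(z_i)\otimes w_i$ is the sum of an element of $\mathcal U$ and of a vector $\varphi_i'$ of norm $\dist(w_i-\bfA z_i,F)$. Since $g_i=\|\bfM^{-1/2}\varphi_i\|^2$ and $\bfM\succcurlyeq\lambda\bfI$,
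\[
g_i=\|\bfP\bfM^{-1/2}\varphi_i\|^2+\|(\bfI-\bfP)\bfM^{-1/2}\varphi_i'\|^2\leq\|\bfP\bfM^{-1/2}\varphi_i\|^2+t_i .
\]
On the other hand, by \eqref{eq:Phi} and \eqref{eq:twoM},
\[
\gamma hb\,\avg\frac{\|\bfP\bfM^{-1/2}\varphi_i\|^2}{b+g_i}\leq\Tr\big(\bfP\bfM^{-1/2}\Phi(\bfM)\bfM^{-1/2}\big)\leq2\dim\mathcal U .
\]
The last three displays give $\avg\zeta_i\leq12\gamma$.

\emph{Step 4: from the sample to the law.} At most $\gamma n$ sample points are in no piece, and for them $D_i=0$ and $\zeta_i\leq1$. Over the whole sample, the mean of $D_i$ is thus at most $4\gamma B$, and that of $\zeta_i$ is at most $13\gamma$.

Consider the sets $\{D>x\}$ and $\{\zeta>x\}$, $x\geq0$, for all possible outputs of the construction. We view them as sets of triples $(\psi_a(z),w,t)$, a fixed function of $(z,w)$. They are described by $O(JN^2b^2)$ real parameters: the projectors onto the $V_p^\perp$, the matrices $\bfT_p$ and $\bfM_p^{-1}$ padded with zeros, and $x$ or $e^{-x}$. The condition $\psi_a(z)\in V_p$ is one polynomial equation. On piece $p$, each of the conditions $\det(\lambda\bfQ_\lambda(z))<e^{-x}$ and $g-t>x(b+g)$ becomes a polynomial inequality of degree $O(b)$, once multiplied by a power of $\|\bfT_p\psi_a(z)\|^2$. They are also polynomial outside the pieces. By Lemma \ref{lem:vc}, the VC dimension is $O(JN^2b^2\log(2bJ))$. So, with probability at least $1-e^{-\omega}$, all the frequencies of these sets are within $\gamma$ of their probabilities. Integrating in $x$,
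\begin{equation}\label{eq:pop}
\Eb[\min(D,B)]\leq5\gamma B,\qquad\Eb[\zeta]\leq14\gamma .
\end{equation}

\emph{Step 5: conclusion.} We have $s_\lambda-b\log\lambda=g+D$. Since $\|W\|^2\leq b\lambda_+$, we also have $s_+-b\log\lambda\leq B$. Hence
\[
\min\{s_\lambda,s_+\}-b\log\lambda\leq\min(g,B)+\min(D,B).
\]
The map $x\mapsto(x-t)_+/(b+x)$ is non-decreasing, so $(\min(g,B)-t)_+\leq(b+B)\zeta\leq2B\zeta$. By \eqref{eq:pop}, the expectation in the statement is at most $28\gamma B+5\gamma B$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:domination}]
We bound the exponential of minus half a minimum by the sum of the exponentials, and we integrate successively in $w^m,\dots,w^1$. This shows that each $S^{\bfO}$ is normalized, and then that $S$ is. Set
\[
\Lambda_0=\log(\lambda_+/\lambda_-)=\log(4m\beta^2),\qquad\text{so that}\qquad1+\Lambda_0\leq6\log(1/\gamma)L,\qquad|\calG|+1\leq\frac2\gamma(1+\Lambda_0).
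\]
The dimension $K_j$ of $z^j$ is at most $k+\ell$, so $K_j/a\leq\gamma^6\ell$. The number of monomials is therefore at most $(e(K_j+a)/a)^a\leq\ell^{2a}$. The bound on the cost follows from Proposition \ref{prop:block}, and $n\geq\ell^{Ca}$ meets its sample size condition with $\omega=2\ell$.

Replacing $R$ with $R\mathbf 1_{\{\|R\|\leq r_+\}}$ does not change $S$ and can only increase the left-hand side of \eqref{eq:domination}. So we assume that $\|R\|\leq r_+$ a.s.

\emph{Step 1: removing the large eigenvalues of $\bfS$.} Define $\bfS'=(\bfS^{-1}+\gamma\ell r_+^{-2}\bfI)^{-1}$ and $\bfA'=\bfS'\bfS^{-1}\bfA$. Completing the square and using $\bfS'\preccurlyeq\bfS$,
\[
(y-\bfA'\widetilde x)^\top\bfS'^{-1}(y-\bfA'\widetilde x)\leq(y-\bfA\widetilde x)^\top\bfS^{-1}(y-\bfA\widetilde x)+\gamma\ell\|y\|^2/r_+^2 .
\]
As $\det\bfS'\leq\det\bfS$, we get $S_{\bfA',\bfS'}\leq S_{\bfA,\bfS}+\gamma\ell$ when $\|y\|\leq r_+$. The spectrum of $\bfS'$ lies in $[\lambda_-,r_+^2/(\gamma\ell)]\subset[\lambda_-,\lambda_+/2]$.

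\emph{Step 2: reduction to the blocks.} With probability at least $1-4^{-\ell}$, one of the $2\ell$ rotations satisfies \eqref{eq:rotation} for $\bfS'$, with $\mu_\pm=\lambda_\pm$. We condition on the rotations and call $\bfO$ the first such one. Let $\bfS_j$ and $\theta_j$ be as in Lemma \ref{lem:rotation}, so that $\theta_j\in[\lambda_-,\lambda_+/2]$. The block inversion formula provides matrices $\bfA_j\in\calM_{b_j,K_j}$ such that
\[
(y-\bfA'\widetilde x)^\top\bfS'^{-1}(y-\bfA'\widetilde x)=\sum_{j=1}^m(w^j-\bfA_jz^j)^\top\bfS_j^{-1}(w^j-\bfA_jz^j).
\]
Let $F_j$ be spanned by the $f_j$ leading eigenvectors of $\bfS_j$, and pick $\lambda_j\in\calG$ with $\theta_j\leq\lambda_j\leq(1+\gamma)\theta_j$. The $j$-th term above is at least $\dist(w^j-\bfA_jz^j,F_j)^2/\lambda_j$. Define
\[
s_j^*=\dist(w^j-\bfA_jz^j,F_j)^2/\lambda_j+b_j\log\lambda_j .
\]
By \eqref{eq:rotation} and Step 1, when $\|y\|\leq r_+$,
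\begin{equation}\label{eq:sstar}
\sum_{j=1}^ms_j^*+\ell\log(2\pi)\leq S_{\bfA,\bfS}(x,y)+3\gamma\ell+4\gamma\ell\Lambda_0 .
\end{equation}

\emph{Step 3: summing over the blocks.} By \eqref{eq:sizes},
\[
\frac{K_j+a}{a+1}\leq1+\gamma^6\ell\leq3\gamma^2b_j\qquad\text{and}\qquad f_j\leq3\gamma^2b_j,
\]
so \eqref{eq:dimcond} holds. The objects $\bfA_j$, $F_j$ and $\lambda_j$ do not depend on the sample. By Proposition \ref{prop:block}, with probability at least $1-me^{-2\ell}$,
\begin{equation}\label{eq:sumblocks}
\sum_{j=1}^m\Eb\Big[\big(\min\{s^j_{\lambda_j},s^j_+\}-s_j^*\big)_+\Big]\leq33\gamma\ell(1+\Lambda_0).
\end{equation}
It remains to bound the normalizing constants. Since $m\leq\gamma^2\ell$, we have $2m\log(|\calG|+1)\leq4m\Lambda_0\leq\gamma\ell\Lambda_0$. Since $\ell\geq\gamma^{-6}\geq4^6$, we have $2\log(2\ell)\leq\ell^{5/6}\leq\gamma\ell$. Together with \eqref{eq:score}, \eqref{eq:sstar} and \eqref{eq:sumblocks}, this gives
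\[
\Eb[(S-S_{\bfA,\bfS})_+]\leq(33+4+1)\gamma\ell(1+\Lambda_0)\leq228\gamma\log(1/\gamma)\ell L .
\]
The failure probability is at most $4^{-\ell}+me^{-2\ell}\leq e^{-\ell}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:intro}]
Choose $\gamma$ such that $228\gamma\log(1/\gamma)\leq\varepsilon\eta/(4q)$ and $\gamma^{-6}=O((q/\varepsilon\eta)^7)$. For $\kappa$ a large enough multiple of $(q/\varepsilon\eta)^7$, Theorem \ref{thm:domination} applies, and moreover
\begin{equation}\label{eq:large}
n\geq8\ell/\varepsilon^2,\qquad8q\sqrt\ell/\varepsilon\leq e^{\eta\ell/2}.
\end{equation}
We use the score \eqref{eq:score} in \eqref{eq:set}. The cost is given by Theorem \ref{thm:domination}. The calibration and test pairs are exchangeable given the training pairs and the internal randomness, which gives the coverage.

Let $E_1,\dots,E_q$ be the tubes, with parameters $(\bfA_i,\bfS_i,\rho_i)$. We may assume that $\overline v=\Eb[\Vol(C^*(X))]$ is finite. Rescale $\bfS_i$ and $\rho_i$, without changing $E_i$, so that the ellipsoid $\{y:y^\top\bfS_i^{-1}y\leq\ell\}$ has volume $V=4q\overline v/\varepsilon$. Since $V\geq\Eb[\Vol(E_i(X))]$, the semi-axes of this ellipsoid are at least $r_-$, that is, $\bfS_i\succcurlyeq(r_-^2/\ell)\bfI$. Markov's inequality gives
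\[
\Pb(\rho_i(X)>\ell)=\Pb(\Vol(E_i(X))>V)\leq\varepsilon/(4q).
\]
The number $\tau_0=\ell+\log\det(2\pi\bfS_i)$ does not depend on $i$, and by \eqref{eq:stirling},
\[
e^{\tau_0/2}=(2\pi e/\ell)^{\ell/2}\,V/v_\ell\leq2\sqrt\ell\,V .
\]
If $\rho_i(X)\leq\ell$ and $R\in E_i(X)$, then $S_{\bfA_i,\bfS_i}(X,R)\leq\tau_0$.

With probability at least $1-qe^{-\ell}$, equation \eqref{eq:domination} holds for the $q$ pairs $(\bfA_i,\bfS_i)$. We condition on such a score $S$. By Markov's inequality, for each $i$,
\[
\Pb\big(S(X,R)>S_{\bfA_i,\bfS_i}(X,R)+\eta\ell L,\ \|R\|\leq r_+\big)\leq\varepsilon/(4q).
\]
With $\tau=\tau_0+\eta\ell L$, assumption \eqref{eq:competitor} and a union bound give $\Pb(S(X,R)\leq\tau)\geq1-\alpha+\varepsilon/2$. Now $n_\alpha\leq(1-\alpha+\varepsilon/4)n$. By Hoeffding's inequality and \eqref{eq:large}, at least $n_\alpha$ calibration scores are at most $\tau$, except with probability $e^{-n\varepsilon^2/8}\leq e^{-\ell}$. Then $S_{(n_\alpha)}\leq\tau$. By \eqref{eq:markov} and \eqref{eq:large}, for all $x$,
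\[
\Vol(\Chat(x))\leq e^{\tau/2}\leq\frac{8q\sqrt\ell}{\varepsilon}(e\beta)^{\eta\ell/2}\,\overline v\leq(e\beta)^{\eta\ell}\,\overline v .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:example}]
The vectors $X$ and $R$ are centered, $\mathrm{Cov}(X)=\bfI$, $\mathrm{Cov}(R,X)=(1-\alpha)\bfI$, and $\mathrm{Cov}(R)$ is a multiple of $\bfI$. Since $\|X\|$ is constant, both limit ellipsoids of \cite{hmg} are balls with center $(1-\alpha)X$ and a deterministic radius. Almost surely, $\|R-(1-\alpha)X\|$ and $\|R\|$ are at least $(\alpha-\sigma)\sqrt\ell$. The three sets have positive coverage, so their radii are at least this large. Finally, $E$ satisfies \eqref{eq:competitor} with $\varepsilon=\alpha/2$, $r_-=\sigma\sqrt\ell$ and $r_+=2\sqrt\ell$, and Theorem \ref{thm:intro} applies with $q=1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:pca}]
Let $k'=\lceil16\ell H^2/(\varepsilon\eta^2)\rceil$. If $k\leq k'$, Theorem \ref{thm:intro} applies directly. Otherwise, let $\widehat\bfH$ be the empirical version of $\bfH=\Eb[XX^\top]$, computed on $n'=9\ell k'^2$ additional inputs. Its Frobenius error has mean at most $1/\sqrt{n'}$. By the bounded differences inequality, this error is at most $3\sqrt{\ell/n'}=1/k'$ with probability at least $1-e^{-\ell}$.

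Let $\bfP$ project onto the $k'$ leading eigenvectors of $\widehat\bfH$. Since $\Tr\,\widehat\bfH\leq1$, we get $\|(\bfI-\bfP)\bfH(\bfI-\bfP)\|_{\mathrm{op}}\leq2/k'$. The matrix $\bfS^{-1/2}\bfA_1$ has squared Frobenius norm at most $\ell H^2$, hence
\[
\Eb\big[\|\bfS^{-1/2}\bfA_1(\bfI-\bfP)X\|^2\big]\leq2\ell H^2/k'\leq\varepsilon\eta^2/8 .
\]
This norm thus exceeds $\eta/2$ with probability at most $\varepsilon/2$. Consider the tube with input $\bfP x$ in place of $x$, dilated by $1+\eta/2$ about its center. It satisfies \eqref{eq:competitor} with $\varepsilon/2$, and its volume is at most $e^{\eta\ell/2}$ times the original one. We conclude by Theorem \ref{thm:intro}, applied to the $k'$ coordinates of $\bfP X$ with $\varepsilon/2$ and $\eta/2$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:hard}]
Set $\theta=2/(3-c)<1$. Given a large $d$, let $k=\lceil\exp(d^\theta)\rceil$, so that $\log\ell=O(d^{c\theta})$. Let $h$ be the $1$-periodic function equal to $|4t-2|-1$ on $[0,1]$. It is $4$-Lipschitz, and it maps the uniform law on $[0,1)$ to the uniform law on $[-1,1]$. Set $T=\sqrt{d\log(8\ell/\alpha)}$. By Jackson's theorem, on any interval of length $2T$, the function $h$ is within $1/(2\beta)$ of a polynomial of degree $D=O(\beta T)=O(d^{(1+c\theta)/2})$. Since $(1+c\theta)/2=\theta(3+c)/4<\theta$, there are at most $(d+1)^D\leq k$ monomials of degree at most $D$ in $d$ variables.

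We receive samples $(\xi,t_1,\dots,t_\ell)$, where $\xi$ is uniform on $[0,1)^d$. In the \emph{null} case, the $t_j$ are independent and uniform. In the \emph{planted} case, $t_j=\langle s_j,\xi\rangle+e_j\bmod1$, with independent secrets and noises. Let $X\in\Rbb^k$ list the monomials of degree at most $D$ in $\xi$, padded with zeros, and let $R=(h(t_1),\dots,h(t_\ell))$. Then $\|R\|\leq r_+$. We run the procedure on these pairs. We then draw a new $X$ and an independent $R'$, uniform on $[-1,1]^\ell$, and we accept if $R'\in\Chat(X)$.

In the null case, $(X,R')$ is distributed as a test pair, so we accept with probability at least $3/4$.

In the planted case, fix the secrets. By Hoeffding's inequality and Gaussian tail bounds, with probability at least $1-\alpha/2$, every $\langle s_j,\xi\rangle$ is within $T$ of its mean and every $|e_j|$ is at most $1/(8\beta)$. On this event, each coordinate of $R$ is within $1/\beta$ of a fixed polynomial of degree at most $D$ in $\xi$. Hence a tube $E$ of balls of radius $r_-$ satisfies \eqref{eq:competitor}. By \eqref{eq:stirling},
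\[
(\beta/5)^\ell\,\Vol(E)\leq(\sqrt{2\pi e}/5)^\ell\leq1 .
\]
Since the density of $R'$ is $2^{-\ell}$, we accept with probability at most $0.1+2^{-\ell}\leq0.6$.

The two cases are thus distinguished with advantage $0.15$. Now pass from one case to the other by changing one coordinate $t_j$ at a time. Choose $j$ at random, put the samples of (LWE) in position $j$, and simulate the other coordinates with secrets or uniform variables of our own. This gives advantage $0.15/\ell=2^{-O(d^\theta)}$ in time $k^{O(1)}=2^{O(d^\theta)}$, which contradicts (LWE).
\end{proof}

\end{document}
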